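# Flutter of the post-critical state of an inextensible spinning fluid-conveying pipe with pinned–roller supports: exact kinematics and a sharp damping threshold

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper examines the stability of the post-critical equilibrium of an inextensible spinning fluid-conveying pipe with pinned–roller supports. Recent ninth-order Galerkin and Hencky bar-chain computations found that the pipe settles into steady forward whirling. Here the geometrically exact equations are analysed without Taylor or modal truncation. The bifurcation to steady whirling is proved to be supercritical along the entire stability boundary, for every mass ratio $\beta$. The whirl is, however, not always stable. At every boundary point with non-zero flow, a whirl of small end slope $a$ flutters when the Kelvin–Voigt coefficient is below a threshold $\alpha_F=\Gamma a^2+O(a^4)$, and is spectrally stable above it. The constant $\Gamma$ is given in terms of the linear modes and is strictly positive. Steady whirling of a lightly damped pipe therefore gives way to flutter at a distance from the boundary proportional to the damping. Without spin, flutter begins at $U-\pi\approx(45\pi^4/8)\,\alpha/\sqrt\beta$ for small $\alpha$ and $\beta$. Oscillating solutions of the full nonlinear equations are shown to branch off at the threshold. A pipe supported at both ends can thus flutter, provided that its downstream end slides.

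## 1. Introduction

Divergence and flutter are the two basic instabilities of fluid-conveying pipes, and the supports largely decide which one occurs [3]. Benjamin [4] showed that the flow exchanges energy with the pipe through the motion of the outlet. For a pipe with fixed ends, linear theory predicts coupled-mode flutter beyond divergence [5], but Holmes [6] proved that the nonlinear extensible pipe cannot sustain it. Nikolić and Rajković [7] classified the static bifurcations of such pipes by Lyapunov–Schmidt reduction, and Modarres-Sadeghi and Païdoussis [8] found numerically that the buckled state remains stable.

A sliding downstream support lies outside Holmes' theorem. Yoshizawa and co-workers [9] studied buckling with such a support. Plaut [10] computed the buckled shapes and small vibrations of the non-spinning elastica pipe, and described the vibrations as decaying through the work of the Coriolis force.

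The spinning case was taken up by Fasihi and co-workers, first for the extensible pipe [2] and then for the inextensible pinned–roller pipe [1]. The latter study used four Galerkin modes with ninth-order curvatures, together with a Hencky chain. At the damping value $\alpha\approx0.023$, it found a supercritical bifurcation to a fixed point in the rotating frame. These computations leave open whether that picture holds for the untruncated equations and for other values of damping and mass ratio.

The present paper answers both questions near the whole stability boundary. First, supercriticality is proved for every mass ratio, with an explicit amplitude law. Second, the exact range of damping for which the whirl is stable is determined, and the whirl is shown to flutter below that range. Third, the oscillating solutions that emerge at the threshold are constructed.

Section 2 states the model and Section 3 treats the post-critical equilibrium. Section 4 gives the stability results, and Section 5 checks them against two simpler descriptions. The longer calculations are collected in the appendices.

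## 2. Geometrically exact model with pinned–roller supports

### 2.1 System configuration

The system and dimensionless groups are those of [1], with flow-profile factor equal to one. The pipe has unit length, flow velocity $U\ge0$, spin rate $\Omega\ge0$, mass ratio $0<\beta\le1$ and Kelvin–Voigt coefficient $\alpha\ge0$. The Coriolis coefficient is
$$c=2\sqrt\beta\,U .$$

In the rotating frame the centreline is $\mathbf r=(x,z)$, where $z=v+\mathrm iw$ is the transverse displacement. The transverse scalar product is $z\cdot h=\operatorname{Re}(z\bar h)$, and $J$ is the quarter turn $z\mapsto\mathrm iz$. Integrals without limits are over $0\le s\le1$, and $\|\cdot\|$ is the $L^2$ norm. The space $\mathcal V$ consists of the $H^2$ functions vanishing at both ends, with norm $\|z''\|$.

### 2.2 Inextensibility constraint and equations of motion

Inextensibility determines the axial position $x$, and the axial displacement $\xi h$ that accompanies a virtual transverse displacement $h\in\mathcal V$:
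$$
\sigma=\sqrt{1-|z'|^2},\qquad x=\int_0^s\sigma\,\mathrm ds,\qquad \xi h=-\int_0^s\frac{z'\cdot h'}{\sigma}\,\mathrm ds. \tag{1}
$$
The bending energy is $\frac12\|\mathbf r''\|^2$ and the dissipation function is $\frac12\alpha\|\dot{\mathbf r}''\|^2$. These are the continuum forms of the Hencky expressions in [1]. The principle of virtual work gives, for every $h\in\mathcal V$,
$$
\begin{aligned}
&\int\big[\ddot z+2\Omega J\dot z-\Omega^2z+c(\dot z'+\Omega Jz')\big]\cdot h+\int(\ddot x+c\dot x')\,\xi h\\
&\quad+\int(z''+\alpha\dot z'')\cdot h''+\int(x''+\alpha\dot x'')(\xi h)''+U^2\sigma(1)\,\xi h(1)=0 .
\end{aligned}\tag{2}
$$
The last term is the centrifugal force $U^2\mathbf r''$ after integration by parts. It represents the axial component of the jet thrust acting on the roller. A third-order expansion of Eq. (2) returns the gyroscopic, centripetal and stiffness groups of [1]; see also [11].

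Equation (2) has the form
$$
M(z)\ddot z+N(z)(\dot z,\dot z)+C(z)\dot z+F(z)=0. \tag{3}
$$
It is equivariant under rotations of $z$. Since $H^1$ is a Banach algebra, its coefficients are analytic in $z\in\mathcal V$ near zero.

### 2.3 Linear modes on the stability boundary

The undamped straight pipe has modes $z=W(s)e^{\mathrm i(\nu-\Omega)t}$, where $\nu$ is the inertial-frame frequency and
$$
W''''+U^2W''+\mathrm i\nu cW'-\nu^2W=0,\qquad W=W''=0\ \text{ at }s=0,1. \tag{4}
$$
For real $\nu$ the associated Hermitian form is
$$
Q_\nu(W)=\|W''\|^2-(1-\beta)U^2\|W'\|^2-\|\sqrt\beta\,UW'+\mathrm i\nu W\|^2. \tag{5}
$$
The stability boundary of [1,2] is the set of $(U,\Omega)$ at which the rotating-frame stiffness $Q=Q_\Omega$ is non-negative and singular. By Eq. (5), each ray from the origin meets it once. Testing with $\sin\pi s$ shows that on the boundary
$$
U^2/\pi^2+\Omega^2/\pi^4\le1. \tag{6}
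$$

Let $\mathcal V_0=\{h\in\mathcal V:\int h\sin\pi s=0\}$. On this subspace $\|h'\|\le\|h''\|/2\pi$ and $\|h\|\le\|h''\|/4\pi^2$. Equation (6) and the Cauchy–Schwarz inequality then give
$$
Q(h)\ge\|h''\|^2-(U\|h'\|+\Omega\|h\|)^2\ge\tfrac{11}{16}\|h''\|^2 . \tag{7}
$$
The kernel of $Q$ is therefore spanned by a single complex mode $\Phi$, whose first sine coefficient is taken positive. Equation (4) is invariant under reflection combined with conjugation, so $\Phi(1-s)=\overline{\Phi(s)}$. The odd sine coefficients of $\Phi$ are thus real and the even ones imaginary.

**Lemma 1.** *At every boundary point:*

1. *$|\Phi'(1)|>\|\Phi'\|$.*
2. *The frequencies of Eq. (4) are $\pm\nu_j$, $j\ge1$, each with a single mode. They satisfy $\nu_1=\Omega$ and $|\nu_j/\pi^2-j^2|<j/2$ for $j\ge2$. In particular, $\nu_{j+1}-\nu_j>2\Omega$.*

The proof is in Appendix A. From now on $\Phi$ is scaled so that $|\Phi'(1)|=1$.

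## 3. Post-critical equilibrium

A boundary point $(U,\Omega)$ is fixed, and the loads are raised to $(\Lambda U,\Lambda\Omega)$. Put $q=|\Phi'|^2$ and
$$
g=\tfrac12\|q'\|^2+\tfrac12U^2\int q(1-q). \tag{8}
$$

**Theorem 1.** *At every boundary point and for every mass ratio, $g>0$. Near $(z,\Lambda)=(0,1)$ the non-zero equilibria are, up to rotation, exactly those of the analytic branch*
$$
z_a=a\Phi+O(a^3),\qquad \Lambda^2=1+\frac{g\,a^2}{\|\Phi''\|^2}+O(a^4),\qquad a>0. \tag{9}
$$
*The bifurcation is therefore supercritical. For $\Omega=0$ the equilibrium is planar.*

*Proof.* After a rotation, $z=A\Phi+\eta$ with $A$ real and $\eta\in\mathcal V_0$. By Eq. (7), the equations $F(z)[h]=0$ for $h\in\mathcal V_0$ determine an analytic function $\eta(A,\Lambda)$. It is odd in $A$ and of size $O(|A|^3+|A||\Lambda-1|)$.

Equation (2) gives $F(z)[Jz]=0$ identically, so the equation for $h=J\Phi$ holds automatically. The remaining equation is $f(A,\Lambda):=F(z)[\Phi]=0$. Expanding $\sigma$ gives
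$$
f=A\Big[(1-\Lambda^2)\|\Phi''\|^2+gA^2+O\big((A^2+|\Lambda-1|)^2\big)\Big]. \tag{10}
$$
The two terms of $g$ come from the last two terms of Eq. (2). The implicit function theorem now yields Eq. (9).

The function $1-q$ vanishes at both ends, and
$$
2g=\big(\|(1-q)'\|^2-U^2\|1-q\|^2\big)+U^2\int(1-q).
$$
The bracket is non-negative by Poincaré's inequality, since $U\le\pi$. Lemma 1 gives $\int(1-q)>0$, so $g>0$ when $U>0$. When $U=0$ the bracket itself is positive. For $\Omega=0$, uniqueness and the symmetry $z\mapsto\bar z$ make $z_a$ real. ∎

To leading order, $a$ is the slope of the pipe at the roller.

## 4. Results and discussion

### 4.1 Flutter boundary of the post-critical state

The whirl $z_a$ is called *spectrally stable* if the only eigenvalue of its linearisation with $\operatorname{Re}\lambda\ge0$ is a simple zero, due to rotation. It *flutters* if there is a non-real eigenvalue with positive real part.

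For each mode $(\nu,W)$ of Eq. (4) with $\nu\ne\Omega$, define
$$
\chi=\int\bar\Phi'W',\qquad \psi=\bar\Phi'(1)W'(1),
$$
$$
\Gamma_\nu=\frac{\ell}{\|W''\|^2}\left[-\frac c4|\chi|^2-\frac{U^2}{2(\nu-\Omega)}\operatorname{Im}(\psi\bar\chi)\right],\qquad \Gamma=\sup_{\nu\ne\Omega}\Gamma_\nu . \tag{11}
$$
Here $\ell=1$ for $\Omega>0$, where the modes are circular, and $\ell=2$ for $\Omega=0$, where the relevant modes are planar.

**Theorem 2.** *Let $0<\beta\le1$ and let $(U,\Omega)$ be any boundary point with $U>0$. Then $0<\Gamma<\infty$. For each $\bar\alpha>0$ there are $a_0>0$ and an increasing function*
$$
\alpha_F(a)=\Gamma a^2+O(a^4) \tag{12}
$$
*such that, for $0<a<a_0$, the whirl $z_a$ flutters if $0\le\alpha<\alpha_F(a)$ and is spectrally stable if $\alpha_F(a)<\alpha\le\bar\alpha$.*

For a fixed small $\alpha>0$, Eqs. (9) and (12) show that the whirl is stable for $1<\Lambda<\Lambda_F$ and flutters beyond $\Lambda_F$, where
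$$
\Lambda_F=1+\frac{g\,\alpha}{2\Gamma\|\Phi''\|^2}+O(\alpha^2). \tag{13}
$$
Without damping, flutter begins immediately after divergence.

The coefficient has a closed form at small mass ratio (Appendix B.3). For fixed $0<U\le\pi$ and $\beta\to0$,
$$
\Gamma=\frac{\ell\sqrt\beta\,U^3}{9\pi^4(5\pi^2-U^2)}\;\frac{\nu_2+4\Omega}{\nu_2+\Omega}\,\big(1+O(\beta)\big), \tag{14}
$$
with $\Omega=\pi\sqrt{\pi^2-U^2}$ and $\nu_2=2\pi\sqrt{4\pi^2-U^2}$. The critical mode is the second backward-whirling mode, which is stable on the straight pipe.

Without spin, $\Phi=\pi^{-1}\sin\pi s$ and $g=5\pi^2/16$. The critical mode is then the second in-plane mode, and the flutter velocity $U_F$ follows from
$$
\Gamma=\frac{\sqrt\beta}{18\pi^3}\big(1+O(\beta)\big),\qquad U_F=\pi+\frac{45\pi^4}{8}\frac{\alpha}{\sqrt\beta}\big(1+O(\beta)\big)+O(\alpha^2). \tag{15}
$$
The last remainder is for fixed $\beta$.

Theorem 2 is proved in Sections 4.2–4.4. Appendix B supplies two facts used there: $\Gamma>0$, and $\Gamma_\nu\to0$ as $|\nu|\to\infty$. Together they show that finitely many modes attain the supremum.

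### 4.2 Contributions of the nonlinear terms

In the linearisation, $z$ is regarded as a vector in $\mathbb R^2$, and $\mathrm i$ is reserved for complexification. Forms are conjugate-linear in their second argument. A perturbation $ue^{\lambda t}$ of $z_a$ satisfies $L(\lambda)u=0$, where
$$
\begin{aligned}
L(\lambda)(u,h)={}&\lambda^2M(u,h)+\lambda\Big[\alpha D(u,h)+G(u,h)+\tfrac c2X(u)\overline{X(h)}\Big]\\
&+K(u,h)+\Pi(u)\overline{X(h)} .
\end{aligned}\tag{16}
$$
The terms are read off from Eq. (2), with the loads at their values on the branch:

- The mass and damping forms are $M(u,u)=\|u\|^2+\|\xi u\|^2$ and $D(u,u)=\|u''\|^2+\|(\xi u)''\|^2$.
- The form $G$ is the skew part of $\int(2\Omega Ju+cu')\cdot h+c\int(\xi u)'\xi h$. The symmetric part is the term in $c/2$.
- The form $K$ is the derivative of $F$ with the thrust $U^2\sigma(1)$ held fixed. It is symmetric, because $F$ is then a gradient.
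- The roller displacement $X(u)=\xi u(1)$ and the change $\Pi(u)$ in the thrust are
$$
X(u)=-a\int\Phi'\cdot u'+O(a^3),\qquad \Pi(u)=-aU^2\,\Phi'(1)\cdot u'(1)+O(a^3). \tag{17}
$$

The operator $L$ is analytic in $(\lambda,a^2,\alpha)$. For $\operatorname{Re}\lambda\ge0$ it is a compact perturbation of $(1+\alpha\lambda)D$, and hence Fredholm of index zero.

The stiffness is next split into a non-negative part and a remainder. Define
$$
y_1=\partial_A(A\Phi+\eta)\big|_{A=a},\qquad y_2=Jz_a/a .
$$
These vectors tend to $\Phi$ and $J\Phi$ as $a\to0$. Rotational symmetry gives $X(y_2)=\Pi(y_2)=0$ and $K(y_2,\cdot)=0$. By the construction in Section 3, $L(0)(y_1,h)=0$ for $h\in\mathcal V_0$, and
$$L(0)(y_1,y_1)=\partial_Af=2ga^2+O(a^4).$$

The ratio $\kappa=\Pi(y_1)/X(y_1)$ is real and bounded. Set
$$
\tilde K(u,h)=K(u,h)+\kappa X(u)\overline{X(h)},\qquad \tilde\Pi=\Pi-\kappa X .
$$
Then $\tilde\Pi(y_1)=\tilde\Pi(y_2)=0$, and $\tilde K$ is block diagonal with respect to $y_1$, $y_2$ and $\mathcal V_0$. Theorem 1 and Eq. (7) give $\tilde K\ge0$ for small $a$.

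The same decomposition shows that $y_2$ spans the kernel and cokernel of $L(0)$. Since $L'(0)(y_2,y_2)=\alpha D(y_2,y_2)$, the zero eigenvalue is simple for $\alpha>0$.

For $\lambda\ne0$, dividing $L(\lambda)(u,u)=0$ by $\lambda$ and taking real parts gives
$$
\operatorname{Re}\lambda\left[M(u,u)+\frac{\tilde K(u,u)}{|\lambda|^2}\right]
=-\alpha D(u,u)-\frac c2|X(u)|^2-\operatorname{Re}\frac{\tilde\Pi(u)\overline{X(u)}}{\lambda}. \tag{18}
$$
This is a modal form of Benjamin's energy balance [4]. The Coriolis term on the right is always dissipative. The last term is the work of the fluctuating thrust on the moving roller, and can have either sign. Both terms are of order $a^2$, and both disappear if the support is fixed.

For $\Omega=0$, in-plane and out-of-plane perturbations decouple. The latter have $X=\Pi=0$, so Eq. (18) makes them stable for $\alpha>0$. Only in-plane perturbations are considered below in that case.

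### 4.3 Slow modes

**Lemma 2.** *Consider a sequence with $a\to0$, $0<\alpha\le\bar\alpha$ and non-zero eigenvalues $\lambda\to0$ with $\operatorname{Re}\lambda\ge0$. Then $\alpha=o(a^2)$.*

*Proof.* Normalise $\|u''\|=1$ and write $u=A_1y_1+A_2y_2+\eta$ with $\eta\in\mathcal V_0$. Testing Eq. (16) on $\mathcal V_0$ and using Eq. (7) gives $\|\eta''\|=O(|\lambda|)$. Since $\tilde\Pi(u)=\tilde\Pi(\eta)$, Eq. (18) implies
$$
\alpha\le-\operatorname{Re}\big[\tilde\Pi(\eta/\lambda)\overline{X(u)}\big]=O\big(a^2(|A_1|+|\lambda|)\big). \tag{19}
$$
In particular, $\alpha\to0$.

Suppose that $\Omega>0$. Testing Eq. (16) with $y_2$ and dividing by $\lambda$ gives $A_1G(y_1,y_2)=O(|\lambda|+\alpha)$. The coefficient $G(y_1,y_2)$ tends to $-\partial_\nu Q_\nu(\Phi)|_{\nu=\Omega}$, which is positive by Eq. (A.1). Hence $A_1\to0$, and Eq. (19) proves the claim.

Suppose that $\Omega=0$, so that $A_2=0$. Introduce the solution of $\zeta''''+U^2\zeta''-\Omega^2\zeta=-\cos\pi s$ with pinned ends,
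$$
\zeta=-\sum_{j\ \mathrm{even}}\frac{4j\sin j\pi s}{\pi(j^2-1)(j^4\pi^4-j^2\pi^2U^2-\Omega^2)},\qquad \zeta'(1)<0. \tag{20}
$$
The equation on $\mathcal V_0$ gives $\eta/\lambda=cA_1\zeta+o(1)$. Since $\int\Phi'\zeta'=0$, Eq. (17) yields
$$
\tilde\Pi(\eta/\lambda)=\pi^2caA_1\zeta'(1)+o(a),\qquad X(u)=-\tfrac12aA_1+o(a).
$$
Equation (19) becomes $\alpha\le\frac12\pi^2c|A_1|^2\zeta'(1)\,a^2+o(a^2)$. The first term is non-positive, which proves the claim. ∎

### 4.4 Oscillatory modes

At $a=\alpha=0$ the non-zero eigenvalues are $\pm\mathrm i(\nu-\Omega)$ with $\nu\ne\Omega$. The eigenvector for $\mathrm i(\nu-\Omega)$ is $W\,(1,-\mathrm i)^{\mathsf T}/\sqrt2$ if $\Omega>0$, and $W\,(1,0)^{\mathsf T}$ if $\Omega=0$.

For $\Omega>0$, Lemma 1 gives $\nu_j-\Omega<\nu_j+\Omega<\nu_{j+1}-\Omega$, so forward and backward frequencies never coincide. Each eigenspace is therefore one-dimensional, as it is for the in-plane problem at $\Omega=0$. Equation (A.1) shows that the eigenvalue is algebraically simple. It continues to a locally unique analytic eigenvalue $\lambda_\nu(a^2,\alpha)$ with an analytic eigenvector.

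On this eigenvector, Eq. (17) gives $X=-a\chi\sqrt{\ell/2}$ and $\Pi=-aU^2\psi\sqrt{\ell/2}$ to leading order. The difference between $\Pi$ and $\tilde\Pi$ contributes only $\kappa|X|^2\operatorname{Re}(1/\lambda)=O(a^2(a^2+\alpha))$ to Eq. (18). Therefore
$$
\operatorname{Re}\lambda_\nu=e_\nu\,(\Gamma_\nu a^2-\alpha)+O\big((a^2+\alpha)^2\big),\qquad e_\nu>0. \tag{21}
$$

For each of the finitely many modes with $\Gamma_\nu=\Gamma$, the real part is strictly decreasing in $\alpha$ near the origin. It vanishes on an increasing analytic curve $\alpha_\nu(a)=\Gamma a^2+O(a^4)$. Define $\alpha_F=\max\alpha_\nu$. Flutter for $\alpha<\alpha_F$ follows at once.

It remains to exclude all other instabilities. Take any sequence with $a\to0$, $\alpha_F(a)\le\alpha\le\bar\alpha$ and non-zero eigenvalues with $\operatorname{Re}\lambda\ge0$. Equations (17) and (18) give
$$
\alpha\le\mathrm{const}\cdot a^2/|\lambda| .
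$$
Since $\alpha\ge\Gamma a^2/2$, the eigenvalues are bounded. By Lemma 2 they stay away from zero, and hence $\alpha=O(a^2)$.

A subsequence therefore converges to a non-zero eigenvalue of the undamped straight pipe. By local uniqueness, its terms eventually equal some $\lambda_\nu$ or its conjugate. Equation (21) then forces $\Gamma_\nu=\Gamma$, $\alpha=\alpha_\nu=\alpha_F$ and $\operatorname{Re}\lambda=0$.

Thus, for small $a$, no such eigenvalue exists when $\alpha>\alpha_F$. At $\alpha=\alpha_F$ the only ones are purely imaginary and belong to maximising modes. This proves Theorem 2. ∎

### 4.5 Nonlinear oscillations in the rotating and inertial frames

At $\alpha=\alpha_F(a)$, let $\mathrm i\omega_*$ be the imaginary eigenvalue with the largest frequency, and let $u$ be its eigenvector.

**Theorem 3.** *For each sufficiently small $a>0$ in Theorem 2, Eq. (2) has a family of solutions, parametrised by small $\varepsilon$,*
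$$
z=e^{\vartheta tJ}Z(\omega t),\qquad Z(\tau)=z_a+\varepsilon\operatorname{Re}(ue^{\mathrm i\tau})+O(\varepsilon^2).
$$
*Here $Z$ is $2\pi$-periodic and $(\alpha,\omega,\vartheta)\to(\alpha_F,\omega_*,0)$ as $\varepsilon\to0$. For $\varepsilon\ne0$ the roller oscillates. If $\Omega=0$, the solutions are planar and periodic, with $\vartheta=0$.*

The proof is in Appendix C. In the inertial frame these solutions whirl at the rate $\Omega+\vartheta$ while their shape oscillates. For $\Omega=0$ they are sustained oscillations of a damped pipe supported at both ends, so Holmes' conclusion [6] does not extend to a sliding support.

## 5. Comparison with the elastica and a two-mode Galerkin model

Two checks are made at $\Omega=0$. Neither is used in the proofs.

The equilibrium is an Euler elastica under the load $U^2\cos\theta_0$, where $\theta_0$ is the end angle (cf. [10]). Hence $U^2\cos\theta_0=4\mathsf K(k)^2$, where $\mathsf K$ is the complete elliptic integral and $k=\sin(\theta_0/2)$. Expansion gives $U^2=\pi^2(1+\frac58\theta_0^2+\dots)$, in agreement with Eq. (9).

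For the perturbation $q_1\sin\pi s+q_2\sin2\pi s$, Eq. (16) reduces to
$$
\begin{aligned}
&\ddot q_1+\big(\pi^4\alpha+\tfrac14\pi^2ca^2\big)\dot q_1-\tfrac83c\,\dot q_2-2\pi^4a^2q_2+\dots=0,\\
&\ddot q_2+16\pi^4\alpha\,\dot q_2+\tfrac83c\,\dot q_1+12\pi^4q_2+\dots=0 .
\end{aligned}
$$
The dots denote conservative terms of order $a^2$ and higher-order terms. To first order in $\alpha$ and $a^2$, the fast root is neutral when
$$
\alpha=\frac{\sqrt\beta\,a^2}{18\pi^3}\;\frac{1-4\beta/3}{1+68\beta/(27\pi^2)},
$$
which agrees with Eq. (15).

This model also displays the mechanism. Coriolis coupling gives the second mode a first-mode component in quadrature, and that component moves the roller. The second-mode end slope then modulates the thrust in phase with the roller velocity. Two modes detect no flutter at this order for $\beta\ge3/4$, whereas Theorem 2 shows that the continuous pipe flutters for every $\beta$.

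There is no conflict with the simulations of [1]. Their damping, $\alpha\approx0.023$, is more than twenty times the value $\sqrt\beta/(18\pi^3)\approx9.6\times10^{-4}$ for their mass ratio.

## 6. Conclusions

The post-critical state of the inextensible spinning pinned–roller pipe was analysed without truncating the kinematics or the modal expansion. Steady whirling was proved to bifurcate supercritically along the whole stability boundary, for every mass ratio.

With non-zero flow, the whirl is stable only above the damping threshold $\alpha_F=\Gamma a^2+O(a^4)$, and $\Gamma$ is always positive. Below the threshold, the work of the jet thrust on the roller causes flutter. At the threshold, oscillating solutions of the exact equations branch off. Steady whirling is therefore not the general post-critical response of this system.

The results hold in a neighbourhood of the boundary whose size has not been estimated, and stability is meant in the spectral sense. The direction and stability of the oscillating branch, and the continuation of the flutter boundary to large deflections, remain open.

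## Appendix A. Proof of Lemma 1

### A.1 End slope of the critical mode

Scale $\Phi=\sqrt2\sin\pi s+\eta$ with $\eta\in\mathcal V_0$. Equation (6) gives $c\Omega\le\pi^3$. From $Q(\Phi,\eta)=0$ and Eq. (7),
$$
\tfrac{11}{16}\|\eta''\|^2\le c\Omega\pi\|\eta\|\le\tfrac14\pi^2\|\eta''\| .
$$
Hence $\|\eta''\|\le4\pi^2/11$ and $\|\Phi'\|^2\le\pi^2(1+4/121)$.

Only the odd indices $j\ge3$ contribute to $\operatorname{Re}\eta$, so
$$
|\operatorname{Re}\eta'(1)|\le\|\eta''\|\Big(\sum_{j=3,5,\dots}\frac2{j^2\pi^2}\Big)^{1/2}\le\frac{4\pi^2}{11}\Big(\frac14-\frac2{\pi^2}\Big)^{1/2}<\frac\pi4 .
$$
It follows that $|\Phi'(1)|>(\sqrt2-\frac14)\pi>\|\Phi'\|$.

### A.2 Separation of the frequencies

Since $U\le\pi$, the form $Q_0$ is non-negative. Multiplying Eq. (4) by $\bar W$ and integrating gives a quadratic in $\nu$ with real roots. Conjugation maps $\nu$ to $-\nu$. For a mode with $\nu\neq0$,
$$
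\nu\,\partial_\nu Q_\nu(W)=-\nu^2\|W\|^2-Q_0(W)<0. \tag{A.1}
$$
The $j$-th eigenvalue of $Q_\nu$ therefore crosses zero only once for $\nu>0$, downwards, at $\nu_j$. The exception is $j=1$, $U=\pi$, for which $\nu_1=0$. In all cases $\nu_1=\Omega$.

Fix $j\ge2$ and put $\nu=\pi^2\mu$. Split the sine series as $W=W_a+W_b$, where $W_a$ contains the indices with the parity of $j$. The Coriolis term couples only opposite parities. As $c\le2\pi$, its modulus is at most
$$4\pi^3\mu\min\big(\|W_a'\|\|W_b\|,\ \|W_a\|\|W_b'\|\big).$$
The diagonal entry of $Q_\nu/\pi^4$ with index $l$ lies between $l^4-l^2-\mu^2$ and $l^4-\mu^2$.

Take $\mu=j^2+j/2$ and indices $l\le j$. Then
$$
\pi^{-4}Q_\nu\le-(\mu^2-j^4)\|W_a\|^2-(\mu^2-(j-1)^4)\|W_b\|^2+4\mu(j-1)\|W_a\|\|W_b\| .
$$
This is negative definite, because
$$
\mu^2-j^4>j^3,\qquad \mu^2-(j-1)^4\ge4j^3-2j^2,\qquad 4\mu^2(j-1)^2\le j^3(4j^3-2j^2).
$$

Take $\mu=j^2-j/2$ and indices $l\ge j$. Since $(l^4-l^2-\mu^2)/l^2$ increases with $l$,
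$$
\pi^{-4}Q_\nu\ge\big(j-\tfrac54\big)\frac{\|W_a'\|^2}{\pi^2}+j^2\big(5j+\tfrac{19}4\big)\|W_b\|^2-4\mu\frac{\|W_a'\|}{\pi}\|W_b\| .
$$
This is positive definite, because $(j-\frac54)(5j+\frac{19}4)>4(j-\frac12)^2$ for $j\ge2$.

The min–max principle gives $|\nu_j/\pi^2-j^2|<j/2$. These intervals are disjoint and lie above $3\pi^2$, while $\nu_1=\Omega\le\pi^2$. Each frequency therefore has a single mode, and consecutive frequencies differ by more than $2\pi^2\ge2\Omega$. ∎

## Appendix B. The flutter coefficient

### B.1 A boundary formula

Multiply Eq. (4) by $\bar\Phi''$, integrate by parts, and use the equation for $\Phi$. For $\nu^2\ne\Omega^2$ this gives
$$
\chi=\frac{-\mathrm icY}{\nu^2-\Omega^2},\qquad Y=\Omega\big[\bar\Phi'W'\big]_0^1+(\nu-\Omega)\int\bar\Phi''W' .
$$
Equation (11) becomes
$$
\Gamma_\nu=\frac{\ell c}{(\nu^2-\Omega^2)\|W''\|^2}\left[\frac{U^2\operatorname{Re}(\psi\bar Y)}{2(\Omega-\nu)}-\frac{c^2|Y|^2}{4(\nu^2-\Omega^2)}\right]. \tag{B.1}
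$$
From $Q_\nu(W)=0$ one has $|\nu|\|W\|\le\mathrm{const}\cdot\|W''\|$. Since $\int\bar\Phi''W'=-\int\bar\Phi'''W$, both $|Y|$ and $|\psi|$ are bounded by a multiple of $\|W''\|$. Thus
$$
|\Gamma_\nu|\le\mathrm{const}\cdot c\,|\nu|^{-3}\qquad(|\nu|\ge\nu_2), \tag{B.2}
$$
with a constant that stays bounded as $\beta\to0$.

### B.2 Positivity

Take $\nu=-\nu_j=-k^2$ with $j$ large. The exponential solutions $e^{\mathrm ips}$ of Eq. (4) have $p=\pm k-c/4+O(k^{-1})$ and $p=\pm\mathrm ik+O(1)$. Write $W$ as two travelling waves and two waves decaying away from the ends, with largest coefficient one.

At each end, the conditions $W=0$ and $W''/k^2=0$ show that the decaying wave and the sum of the travelling waves are both $O(k^{-1})$. Hence $\sin k=O(k^{-1})$, and Lemma 1 gives $k=j\pi+O(j^{-1})$. After rescaling,
$$
W^{(m)}=\big(e^{-\mathrm ics/4}\sin j\pi s\big)^{(m)}+O(j^{m-1}),\qquad 0\le m\le3,
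$$
uniformly in $s$. In particular, $W'''=\nu W'+O(j^2)$ at both ends.

Multiplying Eq. (4) by $\bar\Phi'''$ and integrating by parts gives
$$\nu^2\int\bar\Phi'''W=\nu\big[\bar\Phi'''W'\big]_0^1+O(j^2).$$
With $R=\Omega\Phi'-\Phi'''$, it follows that $Y=[\bar RW']_0^1+O(1)$, and
$$
\frac{\operatorname{Re}(\psi\bar Y)}{(j\pi)^2}=b-(-1)^j\operatorname{Re}\big(e^{-\mathrm ic/4}\bar\Phi'(1)R(0)\big)+O(j^{-1}),\qquad b=\operatorname{Re}\big(\bar\Phi'(1)R(1)\big). \tag{B.3}
$$

The sign of $b$ follows from the quantity
$$
H=-\operatorname{Re}(\Phi'''\bar\Phi')+\tfrac12|\Phi''|^2-\tfrac12U^2|\Phi'|^2+\tfrac12\Omega^2|\Phi|^2 ,
$$
which is independent of $s$ by Eq. (4). Integration over the pipe gives
$$H=\tfrac32\|\Phi''\|^2-\tfrac12U^2\|\Phi'\|^2+\tfrac12\Omega^2\|\Phi\|^2>0,$$
since $U\le\pi$. Evaluation at $s=1$ gives $b=\Omega+H+U^2/2>0$.

For one parity of $j$, the right side of Eq. (B.3) is therefore at least $b+O(j^{-1})$. The first term in the bracket of Eq. (B.1) is then at least $U^2b/2+o(1)$, while the second is $O(j^{-2})$. Hence $\Gamma_\nu>0$ for infinitely many modes.

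### B.3 Small mass ratio

Fix $U$. Each $\Gamma_\nu$ is analytic in $c$. It is also odd in $c$, because reversing the sign of $c$ conjugates $\Phi$ and $W$.

At $c=0$ one has $\Phi=\pi^{-1}\sin\pi s$, $W=\sin j\pi s$ and $\nu_j=j\pi\sqrt{j^2\pi^2-U^2}$. For odd $j\ge3$, $Y=0$. For even $j$, $Y=2j\pi(\nu-j^2\Omega)/(j^2-1)$ and $\psi=-j\pi$, so
$$
\lim_{c\to0}\frac{\Gamma_\nu}{c}=\frac{2\ell U^2}{\pi^4j^2(j^2-1)^2\big(\pi^2(j^2+1)-U^2\big)}\;\frac{\nu-j^2\Omega}{\nu-\Omega}.
$$
Since $\nu_j\ge j^2\Omega$, the last factor lies in $[0,1]$ for $\nu>0$ and in $[1,2]$ for $\nu<0$. The largest value occurs at $\nu=-\nu_2$.

For $\Omega>0$ there remains the mode $\nu=-\Omega$, $W=\bar\Phi$. Here $\chi$ is real and tends to $1/2$, and $\Phi=\pi^{-1}\sin\pi s+\mathrm ic\Omega\zeta+O(c^2)$ with $\zeta$ from Eq. (20). Thus $\operatorname{Im}\psi=2c\Omega\zeta'(1)+O(c^2)<0$, and both terms of Eq. (11) are negative.

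Equation (B.2) controls the high modes uniformly. The supremum is therefore attained at $\nu=-\nu_2$ for small $c$, which proves Eq. (14).

## Appendix C. Proof of Theorem 3

The argument adapts the implicit-function proof of the Hopf theorem [12], with a drift frequency as in the theory of rotating waves [13].

### C.1 Function spaces

Put $\langle n\rangle=1+|n|$ and $\|h\|_n=\|h\|+\langle n\rangle^{-1/2}\|h''\|$, with dual norm $\|\cdot\|_{n,*}$. Let $\mathcal X$ and $\mathcal Y$ be the spaces of real Fourier series in $\tau$ with norms
$$
\sum_n\langle n\rangle^2\|Z_n\|_n\qquad\text{and}\qquad\sum_n\|f_n\|_{n,*}.
$$
Write $\mathcal A_p(E)$ for the series with $\sum\langle n\rangle^p\|f_n\|_E<\infty$. Bounded multilinear maps act boundedly on these spaces for $p\ge0$.

If $Z\in\mathcal X$, then $Z\in\mathcal A_{3/2}(\mathcal V)$ and $Z_{\tau\tau}\in\mathcal A_0(L^2)$. The space $\mathcal Y$ contains both $\mathcal A_0(L^2)$ and $\mathcal A_{1/2}(\mathcal V')$.

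Substituting $z=e^{\vartheta tJ}Z(\omega t)$ into Eq. (3) replaces each time derivative by $\omega\partial_\tau+\vartheta J$. The identity
$$\xi h=-(z'/\sigma)\cdot h+\int_0^s(z'/\sigma)'\cdot h\,\mathrm ds$$
shows that $\xi$ is bounded on $L^2$, analytically in $z$. The terms $M$ and $N$ therefore take values in $\mathcal A_0(L^2)$, and the terms $C$ and $F$ in $\mathcal A_{1/2}(\mathcal V')$. The equation defines an analytic map from a neighbourhood of $z_a$ in $\mathcal X$ into $\mathcal Y$.

### C.2 The linearised operator

At $(\alpha,\omega,\vartheta)=(\alpha_F,\omega_*,0)$ the derivative acts on the $n$-th harmonic as $L(\mathrm in\omega_*)$. The terms $-n^2\omega_*^2M(h,h)+\mathrm in\omega_*\alpha_FD(h,h)$ have modulus at least a positive multiple of $n^2\|h\|_n^2$.

The remaining terms are $O(|n|\|h\|\|h''\|+\|h''\|^2)$, and hence $O(|n|^{3/2}\|h\|_n^2)$. By the Lax–Milgram lemma, the inverse has norm $O(n^{-2})$ from $\|\cdot\|_{n,*}$ to $\|\cdot\|_n$ for large $|n|$. By the choice of $\omega_*$, the operator is invertible for every $|n|\ge2$.

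The derivative is therefore Fredholm, with kernel and cokernel of real dimension three. One dimension comes from $n=0$ and two from $n=\pm1$.

### C.3 The branch

Set $Z=z_a+\varepsilon(\operatorname{Re}(ue^{\mathrm i\tau})+\tilde Z)$ and $\vartheta=\varepsilon\tilde\vartheta$, with $\tilde Z$ in a complement of the kernel, and divide the equation by $\varepsilon$. At $\varepsilon=0$ it is solved by $(\tilde Z,\tilde\vartheta,\omega,\alpha)=(0,0,\omega_*,\alpha_F)$.

The derivative with respect to $\tilde\vartheta$ is $aL'(0)y_2$. It spans the cokernel for $n=0$, because $L'(0)(y_2,y_2)>0$.

Modulo the range, the derivatives with respect to $\omega$ and $\alpha$ are $\mathrm iL'(\mathrm i\omega_*)u$ and $-(\partial_\alpha\lambda)L'(\mathrm i\omega_*)u$. They are independent over the reals, because the eigenvalue is simple and $\partial_\alpha\operatorname{Re}\lambda<0$ by Eq. (21). The implicit function theorem gives the family.

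For $\Omega=0$ the argument is applied to planar motions. There $L(0)$ is invertible and $\vartheta$ is not needed.

Finally, Eq. (18) with $\operatorname{Re}\lambda=0$ and $\alpha_F>0$ forces $X(u)\ne0$. The roller position is $x_a(1)+\varepsilon\operatorname{Re}(X(u)e^{\mathrm i\omega t})+O(\varepsilon^2)$, which is not constant. ∎
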